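\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{The attainable NMR phase diagram of anomalous diffusion in bead packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which points of the Continuous Time Random Walk phase diagram can be produced by Brownian molecules among impermeable beads. The exponents $\alpha$ and $\mu$ are defined through the long-time scaling of the Pulsed Field Gradient NMR signal. We prove that a stationary ergodic packing with exponents $(\alpha,\mu)$ exists if and only if $2\alpha<\mu$ or $(\alpha,\mu)=(1,2)$. If the radii are bounded below, then $2\alpha/\mu\ge2/3$. If their volume-weighted mean is also finite, diffusion is asymptotically normal for every arrangement of the beads, contacts included. Internal susceptibility gradients do not change the long-time exponents of a stimulated echo.
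\end{abstract}
\maketitle

The Continuous Time Random Walk (CTRW) describes anomalous diffusion with a temporal exponent $\alpha$ and a spatial exponent $\mu$. The line $2\alpha=\mu$ divides its phase diagram into a subdiffusive and a superdiffusive region \cite{MK}. Palombo et al.\ \cite{P11} placed water-saturated packings of micro-beads on this diagram by Pulsed Field Gradient (PFG) Nuclear Magnetic Resonance (NMR). They found $\alpha<1$ in polydisperse samples and read it as real subdiffusion. They also found $\mu<2$, which they attributed to internal magnetic field gradients, since they expected only $\mu=2$ from the molecular motion. The exponent $\alpha$ was later related to structural disorder \cite{P13}, and the interpretation of both exponents is reviewed in \cite{CP}.

In this Letter we start from Brownian motion in the pore space and find exactly which part of the diagram a bead packing can reach.

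Two lines of earlier work bear on this question. In diffusion NMR, coarse-graining arguments indicate that transport is almost always asymptotically normal \cite{Nov19}, but the theory of the approach to this limit assumes a positive long-time diffusivity \cite{Nov14}. In homogenization theory, positivity is proved by extending functions from the pores into the grains, a method due to Zhikov \cite{Zh,JKO} and developed in \cite{Heida,BDG}. For spheres, the criteria surveyed and extended in \cite{BDG} require either a moment bound on the inverse gaps, which excludes contacts, or comparable radii for neighboring beads. In the opposite direction, hierarchies of barriers or of periodic potentials are known to cause subdiffusion \cite{HK,BO}.

We obtain three results. First, every point strictly inside the subdiffusive region is realized by a bead packing, including those with $\mu<2$, and the only other attainable point is $(1,2)$. Second, we bound the transport in every packing that has a smallest bead size, with no condition on gaps, size ratios or decay of correlations. Third, internal gradients cannot move a packing on the long-time diagram. To our knowledge, neither the realization of the whole region nor these bounds were known. The work is analytical throughout.

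\paragraph{Theory}
A \emph{packing} is a random family of disjoint open balls $B_i\subset\mathbb{R}^3$ with radii $r_i$. We require that each bounded set meets finitely many balls and that the law is stationary and ergodic under translations. Balls may touch. The pore space $\Omega$ is the complement of their closures, and $\phi>0$ is its volume fraction. The set $\Omega$ is connected: a generic segment misses all contact points, and each of its chords can be replaced by a detour just outside the corresponding sphere.

Molecules diffuse freely in $\Omega$ with coefficient $D_0$ and are reflected at the beads. We write $t=D_0\Delta$ for the diffusion time $\Delta$, so diffusivities are in units of $D_0$. The letters $c,C$ denote positive constants, and $\asymp$ denotes equality up to such factors.

For a stationary field $f$, the pore average is $\langle f\rangle=\phi^{-1}\EE[1_\Omega(0)f(0)]$. Let $\cH$ be the Hilbert space of stationary fields on $\Omega$ with $(f,g)=\langle\bar fg\rangle$. Let $\cV$ be the subspace of fields whose weak gradient in $\Omega$ also has finite norm. By connectedness and ergodicity, $\nabla f=0$ only if $f$ is a constant. Let $A_k\ge0$ be the self-adjoint operator of the closed form $\|(\nabla+ik)f\|^2$ on $\cV$.

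Gradient pulses of strength $\mathbf g$ and short duration $\delta$ imprint the wave vector $k=\gamma\delta\mathbf g$. The magnetization $e^{ik\cdot x}f$ then diffuses with reflecting boundary conditions, which means $\partial_tf=-A_kf$. The PFG signal is therefore
\begin{equation}\label{E}
E(k,t)=(1,e^{-tA_k}1)=\int_0^\infty e^{-\lambda t}\,d\nu_k(\lambda),
\end{equation}
where $\nu_k$ is a probability measure with mean $\|(\nabla+ik)1\|^2=k^2$. This is the Fourier transform of the averaged propagator \cite{ST,Mitra}. The mean-square displacement along a unit vector $e$ is
$M(t)=\lim_{\epsilon\to0}2[1-E(\epsilon e,t)]/\epsilon^2$.

Let $0<\alpha\le1$ and $0<\mu\le2$. We say that a packing \emph{has exponents} $(\alpha,\mu)$ if there are $c,C$ such that, for every vector $\kappa$, all limit points of $1-E(\kappa t^{-\alpha/\mu},t)$ as $t\to\infty$ lie between
\begin{equation}\label{def}
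c\min(1,|\kappa|^\mu)\quad\text{and}\quad C\min(1,|\kappa|^\mu).
\end{equation}
The Mittag-Leffler function $E_\alpha(-K|k|^\mu t^\alpha)$ of the CTRW has this property. So does $\exp(-K|k|^\mu t^\alpha)$, special cases of which are fitted in \cite{P11}.

The attenuation is controlled by the minimization problem
\begin{equation}\label{F}
F(k,t)=\inf_u\big\langle|u-e^{ik\cdot x}|^2+t|\nabla u|^2\big\rangle ,
\end{equation}
taken over $u=e^{ik\cdot x}f$ with $f\in\cV$. Trial fields may use auxiliary stationary randomness, because averaging it out lowers both terms.

\medskip\noindent\textbf{Lemma 1.} \emph{For all $k$ and $t$,}
\begin{equation}\label{var}
F\le1-E\le2F,\qquad 1-E\le k^2t .
\end{equation}

\emph{Proof.} The minimizer is $f=(1+tA_k)^{-1}1$, so
\begin{equation}\label{St}
F(k,t)=\int\frac{\lambda t}{1+\lambda t}\,d\nu_k(\lambda).
\end{equation}
For $s\ge0$ we have $s/(1+s)\le1-e^{-s}\le2s/(1+s)$ and $1-e^{-s}\le s$. $\square$

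\medskip
Define the long-time diffusion tensor $0\le D\le1$ by
\begin{equation}\label{D}
\kappa\cdot D\kappa=\inf_{g\in\cV,\ g\ \mathrm{real}}\|\kappa+\nabla g\|^2 .
\end{equation}
The next statement is standard for reversible processes \cite{KV,DFGW}. We include a proof that needs no regularity of $\Omega$. It does not say that $D$ is positive.

\medskip\noindent\textbf{Lemma 2.} \emph{For every packing, $E(\kappa/\sqrt t,t)\to e^{-\kappa\cdot D\kappa}$ as $t\to\infty$.}

\emph{Proof.} Put $d=\kappa\cdot D\kappa$ and fix $\tau>0$. We claim that, as $\epsilon\to0$,
\[
F(\epsilon\kappa,\tau/\epsilon^2)\to\min_{s\in\mathbb C}\{|1-s|^2+\tau d|s|^2\}=\frac{\tau d}{1+\tau d}.
\]
The trial fields $f=s(1+i\epsilon g)$ give the upper bound.

For the lower bound, let $f_\epsilon$ be the minimizers. Both $f_\epsilon$ and $\xi_\epsilon=(\nabla+i\epsilon\kappa)f_\epsilon/\epsilon$ are bounded in norm. Hence $\nabla f_\epsilon\to0$, and along subsequences $f_\epsilon$ converges weakly to a constant $s$. Let $J$ be the projection of $\kappa$ orthogonal to all gradients, so that $\|J\|^2=\langle J\cdot\kappa\rangle=d$. Then
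$\langle J\cdot\xi_\epsilon\rangle=i\langle (J\cdot\kappa)f_\epsilon\rangle\to isd$.
Thus $\liminf\|\xi_\epsilon\|^2\ge d|s|^2$. Also $\liminf\|f_\epsilon-1\|^2\ge|1-s|^2$, which proves the claim.

By \eqref{St} and the continuity theorem for Stieltjes transforms, the law of $\lambda/\epsilon^2$ under $\nu_{\epsilon\kappa}$ converges to the point mass at $d$. Equation \eqref{E} gives the result. $\square$

\paragraph{Methods and Materials}
Our main tool is an inequality that assigns to each bead its own share of the pore space. It holds when a large bead is touched by arbitrarily many small ones. Treating near-contacts separately follows Zhikov's approach \cite{JKO,BDG}, but we estimate a trace instead of a Sobolev extension.

\medskip\noindent\textbf{Lemma 3.} \emph{Suppose that all $r_i\ge a>0$. There are disjoint sets $\Sigma_i\subset\Omega$, each within distance $a$ of $B_i$, with the following property. If $u$ and $\nabla u$ are square integrable on bounded parts of $\Omega$, and $u_i$ is the mean of $u$ on $\partial B_i$, then}
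\begin{equation}\label{trace}
\int_{\partial B_i}|u-u_i|^2\le C\,\frac{r_i^2}{a}\int_{\Sigma_i}|\nabla u|^2 ,
\end{equation}
\emph{where $C$ is a numerical constant.}

\emph{Proof.} Fix a bead with center $0$, radius $r$ and surface $S$, and set $h_0=a/100$. Call $B_j$ a neighbor if its gap from this bead is less than $2h_0$. For a neighbor with center $x_j$, put $d_j=|x_j|$, $p_j=rx_j/d_j\in S$, and
\[
m_j=\frac{rr_j}{r+r_j}\in[a/2,r],\qquad \delta_j=\frac{\sqrt{am_j}}5\le\frac r5 .
\]

\emph{(a) Near-contacts are separated.} Take two neighbors with $r_j\ge r_l$. Since they do not overlap,
\[
(r_j+r_l)^2\le(d_j-d_l)^2+d_jd_l\,|p_j-p_l|^2/r^2 .
\]
We have $|d_j-d_l|\le r_j-r_l+2h_0$. Moreover $d_j\le1.01(r+r_j)$, and likewise for $l$. Because
$(r_j+r_l)^2-(r_j-r_l+2h_0)^2=4(r_l-h_0)(r_j+h_0)$,
it follows that
\[
|p_j-p_l|^2\ge2m_jm_l\ge25\max(\delta_j,\delta_l)^2 .
\]
The caps $\{|p-p_j|<2\delta_j\}$ are therefore disjoint.

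\emph{(b) The shell.} On $S$ define
\[
h(p)=h_0\min\Big\{1,\min_j\frac{|p-p_j|^2}{\delta_j^2}\Big\}.
\]
This function is 1-Lipschitz and satisfies $h(p)\le|p-p_j|^2/(4m_j)$. Let $\Sigma$ be the set of points $x=(1+s/r)p$ with $0<s<h(p)$. For such a point and any neighbor,
\begin{align*}
|x-x_j|^2&=(d_j-r-s)^2+(r+s)d_j|p-p_j|^2/r^2\\
&\ge(r_j-s)^2+r_j|p-p_j|^2/m_j>(r_j+s)^2 .
\end{align*}
Every other bead is at distance at least $2h_0-s>s$ from $x$. Thus $x\in\Omega$, and the fixed bead is the unique bead nearest to $x$. Shells of different beads are consequently disjoint.

\emph{(c) Reduction to the sphere.} Let $v(p)$ be the mean of $u$ over the column above $p$:
\[
v(p)=\int_0^1u\big((1+\sigma h(p)/r)p\big)\,d\sigma .
\]
The map $p\mapsto(1+\sigma h(p)/r)p$ is 3-Lipschitz. The Cauchy--Schwarz inequality on each column gives
\begin{equation}\label{col}
\frac1{h_0}\int_S|u-v|^2+\int_Sh|\nabla v|^2\le C\int_\Sigma|\nabla u|^2 .
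\end{equation}

\emph{(d) Inequality on the sphere.} Let $S'$ be $S$ with the caps $\{|p-p_j|<\delta_j\}$ removed. On $S'$ we have $h=h_0$. Extend $v$ into each removed cap from the surrounding annulus $\delta_j<|p-p_j|<2\delta_j$. After rescaling, these caps and annuli are uniformly bi-Lipschitz to fixed planar ones. The standard extension therefore increases the Dirichlet integral by at most a numerical factor. The Poincar\'e inequality on $S$ then yields a constant $v_0$ with
\begin{equation}\label{out}
\int_{S'}|v-v_0|^2\le Cr^2\int_{S'}|\nabla v|^2 .
\end{equation}

Around $p_j$, use $\rho=|p-p_j|$ as radial coordinate. The area element is $\rho\,d\rho\,d\varphi$. If $f(2\delta_j)=0$, integration by parts gives Hardy's inequality $\int|f|^2\rho\,d\rho\le\int|f'|^2\rho^3d\rho$. Apply it to $v-v_0$ times a cutoff equal to 1 on $\rho\le\delta_j$:
\begin{multline*}
\int_{\rho<\delta_j}|v-v_0|^2\le C\delta_j^2\int_{\rho<2\delta_j}\frac h{h_0}|\nabla v|^2\\
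+C\int_{\delta_j<\rho<2\delta_j}|v-v_0|^2 .
\end{multline*}
Summing over the disjoint caps and using \eqref{out}, we get
$\int_S|v-v_0|^2\le C(r^2/a)\int_Sh|\nabla v|^2$.
Together with \eqref{col} this proves \eqref{trace}, since the mean $u_i$ is the best constant. $\square$

\medskip
Let $\tilde u$ equal $u$ in $\Omega$ and $u_i$ in $B_i$. Its distributional gradient $\nabla\tilde u$ is a measure, made of $\nabla u$ in $\Omega$ and the jumps on the spheres. Contact points contribute nothing, since they are isolated and $\tilde u$ is locally square integrable. By \eqref{trace}, the jump on one sphere has mass
\begin{equation}\label{jump}
\int_{\partial B_i}|u-u_i|\le C\Big(\frac{r_i^4}{a}\Big)^{1/2}\Big(\int_{\Sigma_i}|\nabla u|^2\Big)^{1/2}.
\end{equation}

We next construct two kinds of packings. Both use hierarchical barriers, an idea taken from \cite{HK,BO}. In the first kind, random labels weaken all the barriers in rare large regions, which produces $\mu<2$.

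\emph{Packings of type I.} Given $2\alpha<\mu$, set $z=\mu/\alpha>2$ and choose $y\in(2,z)$. Partition $\mathbb Z$ into nested dyadic intervals $I$ of lengths $|I|=1,2,4,\dots$, with a uniformly random 2-adic offset. Give the intervals independent labels $U_I\ge1$. If $\mu<2$, take $\PP(U_I>s)=s^{-\alpha}$ for $s\ge1$. If $\mu=2$, take $U_I=1$. Define
\begin{gather*}
q_I=\max\Big\{1,\ \inf_{J\supseteq I}|J|^{z-y}/U_J\Big\},\\
R_I=|I|^{y-1}q_I,\qquad T_I=|I|R_I .
\end{gather*}
The quantities $q_I$, $R_I$ and $T_I$ do not decrease when $I$ is replaced by its parent. Almost surely, each bond $(n,n+1)$ is the middle bond of exactly one interval $I$. We give it the resistance $R_n=R_I\ge2$. Since $y>2$,
\begin{equation}\label{series}
\sum_{\text{bonds in }I}R_n\le q_I\sum_{\text{dyadic }L\le|I|}\frac{|I|}{L}L^{y-1}\le CR_I .
\end{equation}
The labels up to level $j$ form independent identically distributed blocks with a uniform phase modulo $2^j$. This system is ergodic under shifts, and ergodicity passes to the limit $j\to\infty$.

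Take three independent copies $R^{(i)}_n$, one for each axis. Divide space into cubes of side $1/2$, and call the slabs $n+\frac12<x_i<n+1$ \emph{walls}. A cube that lies in no wall is a \emph{room} and is left empty.

A cube that lies in exactly one wall separates two rooms. In it we keep empty a straight square channel that joins the rooms and occupies a fraction $1/R_n^{(i)}$ of the cube. We fill the rest of each wall cube with finitely many beads, by a fixed measurable rule. We stop when the unfilled fraction outside the channel is at most $1/R$, where $R$ is the largest resistance of the walls containing the cube. This is possible by Vitali's covering theorem \cite{EG}.

A uniform random shift in $[0,1)^3$ makes the packing stationary and ergodic. It has $\phi\ge1/8$, and each wall has porosity at most $2/R_n^{(i)}$.

\emph{Packings of type II.} These have a smallest radius $a$, and we use units with $4a=1$. We first fill a cube of side $w=16^m$. For $s=w,w/16,\dots,1$ in turn, visit each grid cube of side $s$. Add its concentric ball of radius $s/4$ if that ball meets no earlier bead.

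Whether or not the ball is added, some bead of radius at least $s/4$ now meets it. That bead contains a ball of radius $s/8$ inside the grid cube, and hence one of its $16^3$ subcubes. The final porosity is thus at most $(1-16^{-3})^m=w^{-\eta}$, where $\eta>0$ is a numerical constant.

Fix an integer $N\ge2/\eta$. For $j\ge1$ put $w_j=16^{Nj}$ and $s_j=16^jw_j$. Take nested 16-adic cubic grids with a uniformly random offset, including a uniform shift in the unit cube. Let $\Lambda_j$ be the union of the grid cubes of side $w_j$ that touch the boundary of a grid cube of side $s_j$. Its volume fraction is at most $6\cdot16^{-j}$.

By the Borel--Cantelli lemma, each of these cubes lies in a maximal one. Fill every maximal cube as above and leave the rest of space empty. The packing is stationary and ergodic, with $\phi\ge3/5$. The volume fraction of $\Omega\cap\Lambda_j$ is at most
\begin{equation}\label{layer}
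\sum_{l\ge j}6\cdot16^{-l}w_l^{-\eta}\le C\,16^{-3j}.
\end{equation}

\paragraph{Results and discussion}
We begin with the phase diagram.

\medskip\noindent\textbf{Theorem 1.} \emph{A packing with exponents $(\alpha,\mu)$ exists if and only if $2\alpha<\mu$ or $(\alpha,\mu)=(1,2)$. For $2\alpha<\mu$, the packing of type I satisfies}
\begin{equation}\label{main}
1-E(k,t)\asymp\min(1,|k|^\mu t^\alpha)
\end{equation}
\emph{uniformly for $t\ge1$ and $t^{-1/y}\le|k|\le1$.}

\emph{Proof.} Necessity is the familiar fact that reflecting walls cannot accelerate diffusion. By \eqref{var},
\[
1-E(\kappa t^{-\alpha/\mu},t)\le\kappa^2t^{1-2\alpha/\mu}.
\]
If $2\alpha>\mu$, this tends to zero and contradicts \eqref{def}. If $2\alpha=\mu$, then $c|\kappa|^\mu\le\kappa^2$ for small $\kappa$, so $\mu=2$. The point $(1,2)$ is attained by any packing of equal beads, by Theorem 2(i) below.

It remains to prove \eqref{main}. This implies \eqref{def}, because $\alpha/\mu<1/y$ puts $k=\kappa t^{-\alpha/\mu}$ in the stated window for large $t$ when $\kappa\ne0$.

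Fix $t\ge1$. Call a maximal dyadic interval with $T_I\le t$ a \emph{block}. Blocks partition $\mathbb Z$, since $T_I=1$ for single sites and $T_I\ge|I|^y$ in general. Let $\ell$ be the length of the block containing a given site, and put
\[
\Psi=\EE\min(1,k^2\ell^2).
\]
We show that $\Psi$ has the order \eqref{main}, and then that $F\asymp\Psi$.

\emph{(a) The size of $\Psi$.} If $\mu=2$, then $T_I=|I|^z$ and $\ell^2\asymp t^\alpha$, as required. Now let $\mu<2$, and let $I$ be the interval of dyadic length $L$ containing the site. The event $\ell\ge L$ is the event $T_I\le t$. It is empty if $L^y>t$. Otherwise it occurs, up to a null set, exactly when $U_J\ge L^y|J|^{z-y}/t$ for some $J\supseteq I$. The term $J=I$ and a union bound give
\[
\min(1,t^\alpha L^{-\mu})\le\PP(\ell\ge L)\le Ct^\alpha L^{-\mu}
\]
for $L^y\le t$, where we used $z\alpha=\mu$. The upper bound holds for all $L$. Summing over dyadic $L$ gives $\Psi\le C|k|^\mu t^\alpha$, because $\mu<2$. For the lower bound, choose $L$ with $1/2<|k|L\le1$. Then $L^y\le t$ in our window, and
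$\Psi\ge\frac14\PP(\ell\ge L)\ge\frac14\min(1,|k|^\mu t^\alpha)$.

\emph{(b) $F\le C\Psi$.} Use the trial field $u=\prod_{i=1}^3f_i(x_i)$, defined as follows. Consider a block $I$ of axis $i$ whose first room starts at coordinate $n_I$. Set $f_i=e^{ik_in_I}$ on its rooms and interior walls. Across the wall at its right end, interpolate linearly to $e^{ik_i(n_I+|I|)}$.

Then $|f_i|\le1$, and $|f_i-e^{ik_ix_i}|\le C\min(1,|k||I|)$ over the block. The first term of \eqref{F} is therefore at most $C\Psi$.

The end wall is the middle bond of an interval that strictly contains $I$. Its resistance is at least that of the parent of $I$, which exceeds $t/(2|I|)$ by maximality of $I$. Its porosity is thus at most $4|I|/t$. The integral of $t|\partial_iu|^2$ over its pores, per unit area, is at most $C|I|\min(1,k^2|I|^2)$. Averaging over the blocks again gives $C\Psi$.

\emph{(c) $F\ge c\Psi$.} Suppose that $k_1$ is the largest component of $k$ in modulus. Fix a row of rooms along the first axis and a block $I$ of that axis. Let $\Gamma$ be the union of the corresponding $|I|$ rooms, and let $\Gamma'$ also include the channels between them. For any trial field $u$, let $a_n$ be its mean in room $n$.

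Prolong the channel between rooms $n$ and $n+1$ through both rooms, and let $b$, $b'$ be the means of $u$ on the two prolongations. Each prolongation fills a fraction $1/R_n$ of its room. The Cauchy--Schwarz and Poincar\'e inequalities bound $|a_n-b|^2$ and $|a_{n+1}-b'|^2$ by $CR_n$ times the Dirichlet integral over the respective room. Integration along the prolonged channel bounds $|b-b'|^2$ by $CR_n$ times the Dirichlet integral over it.

Summing along the row and using \eqref{series}, we obtain
$|a_m-a_n|^2\le CR_I\int_{\Gamma'}|\nabla u|^2$ for all $m,n\in I$. Since $|I|R_I\le t$,
\[
\min_{s\in\mathbb C}\int_\Gamma|u-s|^2\le Ct\int_{\Gamma'}|\nabla u|^2 .
\]
On the other hand, summing a geometric series shows that, for $|k|\le1$,
\[
\min_{s\in\mathbb C}\int_\Gamma|e^{ik\cdot x}-s|^2\ge c|I|\min(1,k_1^2|I|^2).
\]
By the triangle inequality,
\[
\int_{\Gamma'}\big(|u-e^{ik\cdot x}|^2+t|\nabla u|^2\big)\ge c|I|\min(1,k^2|I|^2).
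\]
The sets $\Gamma'$ are disjoint, so averaging gives $F\ge c\Psi$. Lemma 1 completes the proof. $\square$

\medskip
Thus $\mu<2$ need not be a magnetic artifact. It can arise from Brownian molecules in equilibrium in a connected pore space, but only together with $\alpha<\mu/2$. Pure L\'evy flights, with $\alpha=1$ and $\mu<2$, never occur.

Packings of type I use arbitrarily small beads, whereas laboratory samples have a smallest size. Let $r(x)$ be the radius of the bead containing $x$, with $r(x)=0$ in the pores. Define
\[
\bar r=\EE\,r(0),\qquad \bar r_L=\EE\min(r(0),L).
\]
The ratio $\bar r/(1-\phi)$ is the volume-weighted mean radius, and $\bar r$ equals $\frac{4\pi}3\sum_ir_i^4$ per unit volume.

\medskip\noindent\textbf{Theorem 2.} \emph{Consider packings with all $r_i\ge a>0$.}

\emph{(i) If $\bar r<\infty$, the signal has the Gaussian limit of Lemma 2 with}
\begin{equation}\label{tort}
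\frac{c}{\phi\,(1+\bar r/a)}\le D\le1,
\end{equation}
\emph{where $c$ is a numerical constant. The exponents are $(1,2)$.}

\emph{(ii) With no assumption on $\bar r$, define $L_t$ by $L_t^2(1+\bar r_{L_t}/a)=t$. For all sufficiently large $t$ and all $k$,}
\begin{equation}\label{low}
1-E(k,t)\ge c\,\phi^3\min(1,k^2L_t^2).
\end{equation}
\emph{In particular, $M(t)\ge c\phi^3(at)^{2/3}$ for large $t$, and any exponents satisfy $2\alpha/\mu\ge2/3$. If $\PP(r(0)>L)=O(L^{-\beta})$ with $0<\beta<1$, they satisfy $2\alpha/\mu\ge2/(3-\beta)$.}

\emph{(iii) The packing of type II has $M(t)\le Ct^{1-\theta}$ for some $\theta>0$ and all large $t$. Hence the hypothesis on $\bar r$ in (i) cannot simply be dropped.}

\emph{Proof.} (i) By truncation, we may restrict \eqref{D} to bounded $g$. Put $u=\kappa\cdot x+g$. The field $\tilde u-\kappa\cdot x$ is stationary. It is also integrable, being bounded by $\sup|g|+|\kappa|r(x)$. Its gradient therefore has mean zero, so the measure $\nabla\tilde u$ has mean density $\kappa$.

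Now sum \eqref{jump} over the beads per unit volume. The Cauchy--Schwarz inequality and the disjointness of the shells give
\[
|\kappa|\le\phi\|\nabla u\|+C(\bar r/a)^{1/2}\phi^{1/2}\|\nabla u\| .
\]
Taking the infimum over $g$ proves \eqref{tort}. Lemma 2 then gives the exponents.

(ii) Let $L=L_t$, which tends to infinity with $t$. Let $Q\subset Q^*$ be concentric cubes of sides $L$ and $7L$. For large $L$, the following conditions hold together with probability at least $1/2$:
\begin{enumerate}
\item no bead with $r_i>L$ meets $Q$;
\item $|Q\cap\Omega|\ge\phi L^3/2$;
\item the beads meeting $Q$ have $\sum r_i^4\le CL^3\bar r_L$.
\end{enumerate}
Indeed, a bead violating the first condition contains a ball of radius $L$ inside $Q^*$. This event has probability at most $C\,\PP(r(0)>L)\to0$. The second condition follows from the ergodic theorem. Given the first, the third follows from Markov's inequality for $\int_{Q^*}\min(r(x),L)\,dx$.

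Let $u$ be a trial field for \eqref{F}. The Poincar\'e inequality for functions of bounded variation \cite{EG} states that $\int_Q|\tilde u-s|\le CL\,|\nabla\tilde u|(Q)$, where $s$ is the mean of $\tilde u$ on $Q$. On the event above, the shells of all beads meeting $Q$ lie in $Q^*$. Using \eqref{jump} and the definition of $L_t$, we obtain
\[
\frac1{L^3}\int_{Q\cap\Omega}|u-s|\le C\Big(\frac t{L^3}\int_{Q^*\cap\Omega}|\nabla u|^2\Big)^{1/2}.
\]

For any $s\in\mathbb C$ and $0<\epsilon<1$, the part of $Q$ where $|e^{ik\cdot x}-s|\le\epsilon\min(1,|k|L)$ has volume at most $C\epsilon L^3$. To see this, integrate along the axis of the largest component of $k$. Taking $\epsilon$ to be a small multiple of $\phi$, and using the second condition, we get
\[
\frac1{L^3}\int_{Q\cap\Omega}|e^{ik\cdot x}-s|\ge c\phi^2\min(1,|k|L).
\]
The last two inequalities imply
\[
\frac1{L^3}\int_{Q^*\cap\Omega}\!\big(|u-e^{ik\cdot x}|^2+t|\nabla u|^2\big)\ge c\phi^4\min(1,k^2L^2).
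\]
Taking expectations and using Lemma 1 proves \eqref{low}.

Since $\bar r_L\le L$, we have $L_t\ge c(at)^{1/3}$. Under the tail assumption, $\bar r_L=O(L^{1-\beta})$, so $L_t\ge ct^{1/(3-\beta)}$. Letting $k\to0$ in \eqref{low} bounds $M(t)$. If $L_tt^{-\alpha/\mu}\to\infty$, then \eqref{low} contradicts the upper bound in \eqref{def} for small $\kappa$. This gives the restrictions on the exponents.

(iii) In each grid cube $Q$ of side $s_j$, with center $x_Q$, put
\[
u=\chi e^{ik\cdot x_Q}+(1-\chi)e^{ik\cdot x}.
\]
Here the cutoff $0\le\chi\le1$ vanishes on $\partial Q$, equals 1 outside $\Lambda_j$, and satisfies $|\nabla\chi|\le C/w_j$. Then $|u-e^{ik\cdot x}|\le C|k|s_j$ and $|\nabla u|\le C|k|16^j1_{\Lambda_j}$. By \eqref{layer},
\[
F\le Ck^2\big(16^{2(N+1)j}+t\,16^{-j}\big).
\]
Choosing $16^{(2N+3)j}\asymp t$ and letting $k\to0$ gives the claim with $\theta=1/(2N+3)$. $\square$

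\medskip
Part (i) also limits what can be seen in a finite time window. By \eqref{E}, $[1-E(k,t)]/t$ is nonincreasing in $t$, and hence so is $M(t)/t$. Compare $t$ with the later time $\tau/k^2$, and let first $k\to0$ and then $\tau\to0$. Lemmas 1 and 2 give
\[
e\cdot De\le M(t)/2t\le1\qquad\text{for all }t>0 .
\]
Let $\alpha_{\rm eff}$ be the slope of $\ln M$ against $\ln t$ between any two times $t_1<t_2$. Then
\begin{equation}\label{budget}
0\le(1-\alpha_{\rm eff})\ln\frac{t_2}{t_1}\le\ln\big[C\phi\,(1+\bar r/a)\big].
\end{equation}
The total amount of apparent subdiffusion thus grows at most logarithmically with polydispersity, however the beads are arranged.

The polydisperse samples of \cite{P11} have nominal diameters between $6$ and $140\ \mu$m, so that $\bar r/a<24$. If the beads are fixed and reflecting, every stationary ergodic packing of such sizes has exponents $(1,2)$. In this model the measured $\alpha<1$ can only be a crossover.

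We finally include the susceptibility contrast. Let $b(x)$ be a bounded real stationary field that gives the local Larmor frequency offset, in our time units. Consider a stimulated echo with encoding and decoding periods of fixed length $\tau$, separated by a storage time $t$. During encoding the wave vector $k(s)$ goes from $0$ to $k$, with $|k(s)|\le|k|$, and the pulses may have finite duration. The Bloch--Torrey equation \cite{Torrey} reads
\begin{equation}\label{BT}
\partial_sf=-A_{k(s)}f+ibf,\qquad f(0)=1 .
\end{equation}
The offset does not act during storage. During decoding it acts with the opposite sign, while the wave vector returns to zero. Apart from uniform relaxation, the echo is therefore
\[
S(k,t)=(\psi_2,e^{-tA_k}\psi_1).
\]
Here $\psi_1=f(\tau)$, and $\psi_2$ is obtained from \eqref{BT} with the time-reversed decoding waveform. At $k=0$ both equal $\psi=e^{-\tau(A_0-ib)}1$. The function $\tau\mapsto\langle\psi\rangle$ is analytic for $\tau>0$ and tends to 1 at $0$, so its zeros are isolated.

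\medskip\noindent\textbf{Theorem 3.} \emph{For every packing, if $\langle\psi\rangle\ne0$, then}
\[
\frac{S(k,t)}{S(0,t)}-E(k,t)\to0
\]
\emph{as $k\to0$ and $t\to\infty$, at arbitrary relative rates.}

\emph{Proof.} Let $f_0$ solve \eqref{BT} with $k=0$, and put $g=f-f_0$. The term $ib$ drops out of the energy identities. Thus $\|f\|,\|f_0\|\le1$ and $\int_0^\tau\|\nabla f_0\|^2ds\le1/2$. Subtracting the two equations and completing the square gives
\[
\tfrac12\partial_s\|g\|^2\le\tfrac14k^2+|k|\,\|\nabla f_0\|\,\|g\| .
\]
Hence $\psi_1\to\psi$ in $\cH$ as $k\to0$, and likewise $\psi_2\to\psi$.

The kernel of $A_0$ consists of the constants, so $\psi-\langle\psi\rangle$ is a limit of fields $A_0v$. For any $f$ with $\|f\|\le1$, the spectral theorem gives $\|\nabla e^{-tA_k}f\|\le t^{-1/2}+|k|$. Therefore
\[
|(A_0v,e^{-tA_k}f)|\le\|\nabla v\|\,(t^{-1/2}+|k|).
\]
It follows that $\|e^{-tA_k}(\psi-\langle\psi\rangle)\|\to0$. Consequently
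\[
S(k,t)=|\langle\psi\rangle|^2E(k,t)+o(1).
\]
This holds also at $k=0$, where $E=1$, and division proves the theorem. $\square$

\medskip
The normalized echo thus has the same limit points in \eqref{def} as the ideal signal, however strong the internal field is. This agrees with the view of \cite{P11} that the measured superdiffusion is not real, and it shows that the artifact must also vanish in the long-time scaling limit. Theorem 3 does not describe its size at finite $t$, nor the stretched-exponential decay that occurs at high gradients \cite{Greb}.

\paragraph{Conclusion}
The attainable part of the CTRW phase diagram for bead packings consists of the region $2\alpha<\mu$ and the single point $(1,2)$. A smallest bead size excludes $2\alpha/\mu<2/3$. A finite volume-weighted mean radius then leaves only $(1,2)$, whatever the disorder and the contacts. Exponents fitted in such samples describe crossovers, and the low-$k$ temporal exponent obeys \eqref{budget}.

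Some questions remain open. Our packings reproduce the CTRW attenuation up to constant factors, and we do not claim the exact Mittag-Leffler shape. We have not evaluated the constant in \eqref{tort}, which a numerical test of \eqref{budget} would require. We also do not claim that the exponent $2/3$ or the moment condition in Theorem 2 is optimal.

\end{document}
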